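\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}

\title{Factorizations of complete graphs and a conjecture of Cameron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cameron extended the Jacobson--Matthews Markov chain on Latin squares to
$1$-factorizations of complete graphs, and conjectured that it is connected.
We prove this for every order and, more generally, for factorizations of
$\lambda K_n$ into regular factors of any prescribed degrees. The diameter is
at most $14\lambda^2n^3$. We deduce that any two such factorizations are joined
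by a sequence of recolorings, each confined to the edges at three vertices.
Finally, we prove a result of the same kind for Baranyai's factorizations of
complete uniform hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns local transformations of edge colorings of complete
multigraphs. Throughout, $V$ is a set of $n\ge4$ vertices, $\lambda$ is a
positive integer, $C$ is a finite set of colors, and $r_c$ $(c\in C)$ are
positive integers with sum $\lambda(n-1)$. A \textit{triple} $xyc=yxc$ consists
of two distinct vertices $x,y$ and a color $c$. A \textit{table} is an
integer-valued function on the triples, which we also write as a formal sum of
triples. We consider tables $f$ such that
\begin{equation}\label{eq:lines}
\sum_{c\in C}f(xyc)=\lambda\quad(x\ne y),
\qquad
\sum_{y\ne x}f(xyc)=r_c\quad(x\in V,\ c\in C).
\end{equation}
Such a table is a \textit{proper state}, or a \textit{factorization}, if it is
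nonnegative. It then describes an edge coloring of $\lambda K_n$ in which the
color $c$ forms an $r_c$-regular spanning subgraph. For $\lambda=r_c=1$ these
are the $1$-factorizations of $K_n$. A table satisfying \eqref{eq:lines} is an
\textit{improper state} if one entry is $-1$ and all others are nonnegative.

A \textit{move} from a state $f$ is defined as follows. Let $xyc$ be the
negative triple if $f$ is improper, and any triple if $f$ is proper. Choose
$x',y'$ and $c'\neq c$ such that $x,x',y,y'$ are distinct and $f(x'yc)$,
$f(xy'c)$, $f(xyc')$ are positive. Then add to $f$ the table
\[
(x-x')(y-y')(c-c')=xyc+xy'c'+x'yc'+x'y'c-x'yc-xy'c-xyc'-x'y'c'.
\]
The result is a state, which can be negative only at $x'y'c'$, and a move at
$x'y'c'$ leads back to $f$. Let $\Gamma$ be the graph whose vertices are the
states and whose edges are the moves.

These moves were invented by Jacobson and Matthews \cite{JM} for Latin squares.
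They proved that the corresponding graph is connected, and so obtained a Markov
chain whose stationary distribution is uniform on Latin squares. Cameron
\cite{Cam} carried the chain over to his generalized $2$-designs with block
size $3$, which for $\lambda=1$ are the Latin squares, the $1$-factorizations
of $K_n$ and the Steiner triple systems. For factorizations, his conjecture
reads as follows.

\begin{Conjecture}[Cameron \cite{Cam}; see also \cite{Dri}]\label{conj}
The graph $\Gamma$ is connected.
\end{Conjecture}

Drizen \cite{Dri} proved Cameron's conjecture for generalized Latin squares,
and for factorizations with certain parameter values. To our knowledge, the
case of ordinary $1$-factorizations has remained open. Dotan and Linial
\cite{DL} gave local algorithms that lead from any edge coloring to
\textit{some} $1$-factorization, but not to a prescribed one. Switches between
$1$-factorizations were studied in \cite{KMOW} and, for use in sports
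scheduling, in \cite{UWJ}. Our main result settles Conjecture \ref{conj}.

\begin{Theorem}\label{thm:main}
For all $n$, $\lambda$ and $(r_c)$, any two states are joined by at most
$14\lambda^2n^3$ moves.
\end{Theorem}

\begin{Corollary}\label{cor:chain}
Let $n$ be even and $\lambda=r_c=1$. At each step make a uniformly random move,
and record only the proper states. This gives an irreducible Markov chain on
the $1$-factorizations of $K_n$ with uniform stationary distribution. In
stationarity, the mean number of moves between two consecutive records is less
than $4n$.
\end{Corollary}

Next, we recall a result that motivates our three-vertex theorem. Mori, Motomura, Ohsugi and
Tsuchiya \cite{MMOT} regard an edge coloring of a multigraph as a monomial with
one variable for each color class. Recoloring $m$ classes is then the same as
applying a binomial of degree $m$ in the toric ideal of the matching polytope.
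In this way they show that the following theorem is equivalent to the cubic
generation of these ideals for bipartite graphs \cite{DJ,YOT}.

\begin{Theorem}[\cite{Asr,AsM}]\label{thm:bip}
Any two proper edge colorings of a bipartite multigraph with the same set of
colors are joined by a sequence of proper colorings, each step changing at most
three color classes.
\end{Theorem}

Complete graphs are not bipartite, so we consider such recolorings with the roles
of vertices and colors exchanged. The classes will be the \textit{stars} of the
vertices. In a $1$-factorization, the star of $u$ is a matching between
$V\setminus\{u\}$ and $C$. Hence a set of stars is an edge coloring of a
bipartite multigraph, and a quadratic exchange of two stars is a Kempe change
in that multigraph. We show that, once a single entry $-1$ is allowed,
quadratic exchanges suffice and each of them is a short sequence of moves.
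Removing the negative entry costs one more star, which gives the following
counterpart of Theorem \ref{thm:bip}. We say that two factorizations
\textit{differ only at} $U\subset V$ if they agree on all edges disjoint from
$U$.

\begin{Theorem}\label{thm:three}
Any two factorizations of $\lambda K_n$ with the same degrees $(r_c)$ are
joined by a sequence of factorizations in which consecutive terms differ only
at three vertices.
\end{Theorem}

In particular, any round-robin schedule can be turned into any other by
repeatedly rescheduling the games of three teams. Theorem \ref{thm:three} is
not a formal consequence of Theorem \ref{thm:bip}, since every edge of $K_n$
lies in two stars. Most of our work goes into this overlap.

Finally, we consider the factorizations of complete $k$-uniform hypergraphs,
whose existence is Baranyai's theorem \cite{Bar}.

\begin{Theorem}\label{thm:hyper}
Any two factorizations of $\lambda K_n^k$ with the same degrees are joined by a
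sequence of factorizations in which consecutive terms differ only at $2k+2$ or
fewer vertices.
\end{Theorem}

The proofs are self-contained, but they borrow the following ideas. Identifying
vertices and splitting them off one at a time is the method of Baranyai
\cite{Bar} and Hilton \cite{Hil}. Correcting a row along an alternating cycle,
and temporarily removing the negative entry by means of two other rows, come
from \cite{JM}; see also \cite[Lemma 3]{AM}. For Latin squares, the analogue of
Theorem \ref{thm:three} is in \cite{JM,Pit}. We do not treat Steiner triple
systems, and we prove no bound on the mixing time.

The remaining sections are arranged as follows. Section \ref{sect:pre}
introduces outlines and Kempe changes. Section \ref{sect:kempe} realizes every
Kempe change by moves. Section \ref{sect:diam} connects all states by Kempe
changes and proves Theorem \ref{thm:main}. Theorems \ref{thm:three} and
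\ref{thm:hyper} are proved in Sections \ref{sect:three} and \ref{sect:hyper},
and Corollary \ref{cor:chain} in Appendix \ref{sect:app}.

\section{Preliminaries}\label{sect:pre}

This section fixes notation and records the one fact about bipartite graphs
that we use repeatedly.

\subsection{Outlines and Kempe changes}
For $W\subset V$, the \textit{outline} $f/W$ of a table $f$ is obtained by
identifying the vertices of $W$ to one vertex $*$ and adding up the entries
that become identified. Thus, for $x,y\notin W$,
\[
(f/W)(xyc)=f(xyc),\quad
(f/W)(*yc)=\sum_{w\in W}f(wyc),\quad
(f/W)(**c)=\sum_{\{w,w'\}\subset W}f(ww'c).
\]
If $f/W=g/W$ and $W\subset U$, then $f/U=g/U$. Two states $f,g$ differ by a
\textit{Kempe change} at $\{u,v\}$ if $f/\{u,v\}=g/\{u,v\}$.

Let $f$ be improper with $f(uyc)=-1$. An outline $f/\{a,b\}$ is nonnegative
precisely when $\{a,b\}=\{u,z\}$ for some $z$ with $f(zyc)>0$, or
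$\{a,b\}=\{y,z\}$ for some $z$ with $f(uzc)>0$. By \eqref{eq:lines}, pairs of
both kinds exist.

\subsection{Stars and cycles}
Given a state $f$ and distinct $u,v\in V$, the \textit{matrices of $f$ at
$(u,v)$} are
\[
P(y,c)=f(uyc),\qquad Q(y,c)=f(vyc)\qquad(y\in V\setminus\{u,v\},\ c\in C).
\]
Both have row sums $\lambda$ and column sums $r_c-f(uvc)$. If $\eta$ is an
integer matrix of the same format with zero row and column sums, we write
$f+(u-v)\eta$ for the table obtained by replacing $P$ with $P+\eta$ and $Q$
with $Q-\eta$. It satisfies \eqref{eq:lines} and has the same outline at
$\{u,v\}$ as $f$.

A \textit{cycle} is a matrix $\eta$ of the following form. For some $m\ge2$,
distinct rows $x_1,\dots,x_m$ and distinct columns $c_1,\dots,c_m$, one has
$\eta(x_i,c_i)=1$ and $\eta(x_i,c_{i+1})=-1$, where $c_{m+1}=c_1$, and all
other entries vanish. Each row and column contains at most one $1$ and at most
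one $-1$.

\begin{Lemma}\label{lem:cycle}
Let $P,Q$ be integer matrices with the same row and column sums, and suppose
that $P(y,c)<Q(y,c)$. Then there is a cycle $\eta$ with $\eta(y,c)=1$ such that
$P<Q$ wherever $\eta=1$, and $P>Q$ wherever $\eta=-1$.
\end{Lemma}

\begin{proof}
Draw $|Q(z,d)-P(z,d)|$ arcs between the row $z$ and the column $d$, directed
from $z$ to $d$ if $P(z,d)<Q(z,d)$ and from $d$ to $z$ otherwise. Indegrees
equal outdegrees, so every arc lies on a simple directed cycle.
\end{proof}

We call such an $\eta$ a \textit{cycle from $P$ towards $Q$ through} $(y,c)$.

\section{A bound on the length of a Kempe change}\label{sect:kempe}

Here we show that a Kempe change can be carried out by $O(\lambda n)$ moves. We
write $\dist$ for the distance in $\Gamma$, and begin with nonnegative
outlines.

\begin{Lemma}\label{lem:pair}
Let $f$ be a state with $f/\{u,v\}\ge0$.
\begin{itemize}
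\item[(a)] There is a proper state $g$ with $g/\{u,v\}=f/\{u,v\}$.
\item[(b)] For every such $g$, one has $\dist(f,g)\le\lambda n$.
\end{itemize}
Hence two states with the same nonnegative outline at a pair are at distance at
most $2\lambda n$.
\end{Lemma}

\begin{proof}
Let $P,Q$ be the matrices of $f$ at $(u,v)$. By hypothesis $P+Q\ge0$, and the
entries of $f$ outside $P$ and $Q$ are nonnegative. If $f$ is improper, we name
$u$ and $v$ so that the negative entry is $P(y,c)=-1$. Then $Q\ge0$ and
$Q(y,c)\ge1$.

(a) We may assume that $f$ is improper. Take a cycle $\eta$ from $P$ towards
$Q$ through $(y,c)$. Then $P\ge1$ wherever $\eta=-1$, and $Q\ge1$ wherever
$\eta=1$. Hence $f+(u-v)\eta$ is proper.

(b) Let $P',Q'$ be the matrices of $g$ at $(u,v)$, and suppose that $f\ne g$.
If $f$ is proper, choose any $(y,c)$ with $P(y,c)<P'(y,c)$. If $f$ is improper,
this inequality holds at the negative entry. As $P+Q=P'+Q'$, we get
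$Q(y,c)\ge1$. Since $P$ and $P'$ have the same row and column sums, there are
$y'\neq y$ and $c'\neq c$ with
\[
P(y',c)>P'(y',c)\ge0,\qquad P(y,c')>P'(y,c')\ge0 .
\]
So adding $(u-v)(y-y')(c-c')$ is a move. It preserves the outline at $\{u,v\}$
and lowers $\|P-P'\|_1=\|Q-Q'\|_1$ by at least $2$. Initially this norm is at
most $2\lambda(n-2)+2$, and (b) follows by iteration.
\end{proof}

A move from an improper state must take place at its negative triple. For this
reason a Kempe change whose outline has a negative entry cannot be made
directly. We pass through a second pair of vertices.

\begin{Proposition}\label{prop:kempe}
If $f,g$ are states with $f/\{v,w\}=g/\{v,w\}$, then
$\dist(f,g)\le7\lambda n$.
\end{Proposition}

\begin{proof}
Let $H$ be the common outline. By Lemma \ref{lem:pair}, we may assume that $H$
has a negative entry. This entry is unique and equals $-1$, and it is the image
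of the negative triples of both $f$ and $g$.

\medskip\noindent
\textbf{Case 1.} The negative entry is $H(abc)$, where $a\ne*$, and $b$ may be
$*$.

Let $b_f,b_g\in V$ satisfy $f(ab_fc)=g(ab_gc)=-1$. Thus $b_f=b_g=b$ if $b\ne*$,
and $b_f,b_g\in\{v,w\}$ if $b=*$. We claim that, after possibly exchanging $a$
and $b$ when $b\ne*$, there is a vertex $o\notin\{v,w,a,b\}$ with
\begin{equation}\label{eq:o}
f(ob_fc)>0\quad\text{and}\quad g(ob_gc)>0 .
\end{equation}

Suppose that $b\ne*$. The entries $f(zac)$ and $f(zbc)$ with $z\notin\{a,b\}$
add up to $2r_c+2$. Those with $z\in\{v,w\}$ contribute at most $2r_c$, by
\eqref{eq:lines} at $v$ and $w$. Hence one with $z\notin\{v,w\}$ is positive.
It is an entry of $H$, so it is also an entry of $g$.

Suppose that $b=*$. Put $\mu=H(**c)$ and $Z=V\setminus\{v,w,a\}$. Then
\[
\sum_{z\in Z}f(zb_fc)=\sum_{z\in Z}g(zb_gc)=r_c-\mu+1,
\qquad
\sum_{z\in Z}H(z{*}c)=2(r_c-\mu)+1 .
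\]
For $z\in Z$, both $f(zb_fc)$ and $g(zb_gc)$ lie between $0$ and $H(z{*}c)$. So
these two functions of $z$ cannot have disjoint supports. This proves the
claim.

Now consider the matrices $P(y,d)=H(ayd)$ and $Q(y,d)=H(oyd)$, whose rows are
indexed by $(V\setminus\{a,o,v,w\})\cup\{*\}$. They have the same row and
column sums. Their only negative entry is $P(b,c)=-1$, and $Q(b,c)\ge1$. Take a
cycle $\eta$ from $P$ towards $Q$ through $(b,c)$, and let $H_1$ be obtained
from $H$ by replacing $P,Q$ with $P+\eta,Q-\eta$. As in the proof of Lemma
\ref{lem:pair} (a), $H_1\ge0$.

We lift $\eta$ to a matrix $\eta_f$ with rows indexed by $V\setminus\{a,o\}$.
The rows other than $v,w$ are those of $\eta$. If the row $*$ of $\eta$ is
zero, the rows $v,w$ are zero. Otherwise, let $\eta(*,d_+)=1$ and
$\eta(*,d_-)=-1$. Since $Q(*,d_+)\ge1$, there is $s\in\{v,w\}$ with
$f(osd_+)>0$. When $b=*$ we have $d_+=c$, and we take $s=b_f$, as \eqref{eq:o}
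allows. Put the row $*$ of $\eta$ in the row $s$, and zero in the remaining
row.

Let $f_1=f+(a-o)\eta_f$. Then $f_1/\{v,w\}=H_1$, and the negative entry of $f$
has been raised to $0$. The entries of $f_1$ that involve neither $v$ nor $w$
are entries of $H_1$. Among the others, only $osd_+$ and $asd_-$ have been
lowered, and the first of them was positive. Hence $f_1$ is a state. Moreover,
$f_1/\{a,o\}=f/\{a,o\}$, and this outline is nonnegative by \eqref{eq:o}.

Construct $g_1$ from $g$ in the same way, using the same $o$ and $\eta$. Each
of the pairs $(f,f_1)$, $(f_1,g_1)$, $(g_1,g)$ has a common nonnegative
outline, at $\{a,o\}$, $\{v,w\}$, $\{a,o\}$ respectively. Lemma \ref{lem:pair}
gives $\dist(f,g)\le6\lambda n$.

\medskip\noindent
\textbf{Case 2.} The negative entry is $H(**c)$, that is, $f(vwc)=g(vwc)=-1$.

Place $H(z{*}c)$ tokens on each $z\notin\{v,w\}$. There are $2r_c+2$ tokens in
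all, and at most $r_c$ on any one vertex. Give each token a first label in
$\{v,w\}$, so that $f(vzc)$ of the tokens on $z$ get $v$. Give it a second
label in the same way using $g$. Each labeling uses $v$ exactly $r_c+1$ times.
So the types $(v,v)$ and $(w,w)$ are equally frequent, and so are $(v,w)$ and
$(w,v)$. One of these two pairs of types accounts for at least $r_c+1$ tokens,
which cannot all lie on one vertex. Hence there are two tokens on distinct
vertices $z,z'$ that differ in both labels. We may suppose that their first
labels are $v$ and $w$, respectively.

Choose $d$ with $H(**d)>0$. Adding $(v-z')(w-z)(c-d)$ to $f$ is a move. Adding
one of $(v-z')(w-z)(c-d)$ and $(w-z')(v-z)(c-d)$ to $g$ is also a move. The two
resulting states have the same outline at $\{v,w\}$, and can be negative only
at $zz'd$. By Lemma \ref{lem:pair} or Case 1,
$\dist(f,g)\le6\lambda n+2\le7\lambda n$.
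\end{proof}

\section{A bound on the diameter of $\Gamma$}\label{sect:diam}

We obtain Theorem \ref{thm:main} from Proposition \ref{prop:kempe} and the
following result.

\begin{Theorem}\label{thm:kempe}
Any two states are joined by at most $2\lambda n^2$ Kempe changes.
\end{Theorem}

The first lemma brings an edge into the star of $v$ without disturbing the
negative entry.

\begin{Lemma}\label{lem:shift}
Let $f$ be a state that is nonnegative except possibly at $vyc$. Let
$x\notin\{v,y\}$ and $w\notin\{v,x\}$ satisfy $f(wxc)>0$, where $w=y$ is
allowed. Then there is a state $g$ with $g/\{v,w\}=f/\{v,w\}$ such that
\begin{itemize}
\item[(a)] $g$ is nonnegative except possibly at $vyc$, and $g(vxc)>0$;
\item[(b)] $g(uyc)\ge f(uyc)$ for every $u\notin\{v,w,x,y\}$;
\item[(c)] $g(vzc)\ge f(vzc)$ for all $z$, with at most one exception, where
the difference is $1$.
\end{itemize}
\end{Lemma}

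\begin{proof}
If $f(vxc)>0$, take $g=f$. Otherwise, let $P,Q$ be the matrices of $f$ at
$(v,w)$, and let $\eta$ be a cycle from $P$ towards $Q$ through $(x,c)$. Put
$g=f+(v-w)\eta$.

We have $Q\ge0$, so $P\ge1$ wherever $\eta=-1$. The matrix $P$ can be negative
only at $(y,c)$, and the only $1$ in the column $c$ of $\eta$ is in the row
$x\ne y$. So $Q>P\ge0$ wherever $\eta=1$. Thus only positive entries are
lowered, which gives (a). The entry in (b) changes only if $y=w$, and then it
changes by $-\eta(u,c)\ge0$. Finally, (c) holds because the column $c$ of
$\eta$ contains a single $-1$.
\end{proof}

\begin{Lemma}\label{lem:resolve}
Let $f$ be a state with $f/W\ge0$. Then at most two Kempe changes at pairs in
$W$ transform $f$ into a proper state.
\end{Lemma}

\begin{proof}
Let $f(vyc)=-1$. Some positive triple is identified with $vyc$ in $f/W$, so we
may suppose that $v\in W$. If $y\notin W$, then $f(wyc)>0$ for some $w\in W$,
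and Lemma \ref{lem:pair} (a) applies to $\{v,w\}$. If $y\in W$, then $f(wxc)>0$
for some $w,x\in W$ with $x\notin\{v,y\}$. Using Lemma \ref{lem:shift} if
$w\ne v$, we reach a state that is positive at $vxc$ and nonnegative except
possibly at $vyc$. Then Lemma \ref{lem:pair} (a) applies to $\{x,y\}$.
\end{proof}

Next, we split one vertex off an outline in a prescribed way.

\begin{Proposition}\label{prop:split}
Let $|W|\ge3$, $u\in W$ and $W'=W\setminus\{u\}$. Let $f,g$ be proper states
with $f/W=g/W$. Then at most $2\lambda(n-1)$ Kempe changes transform $f$ into a
proper state whose outline at $W'$ is $g/W'$.
\end{Proposition}

\begin{proof}
Put $I=V\setminus W$ and $T(x,c)=(f/W)(*xc)$ for $x\in I\cup\{*\}$. For a state
$p$ with $p/W=f/W$, define a matrix $\rho_p$ of the same format by
\[
\rho_p(x,c)=p(uxc)\quad(x\in I),\qquad \rho_p(*,c)=\sum_{y\in W'}p(uyc).
\]
The entries of $p/W'$ are those of $\rho_p$, those of $T-\rho_p$, and those of
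$f$ on the triples with both vertices in $I$. Hence $\rho_p$ determines $p/W'$,
and $p/W'\ge0$ if and only if $0\le\rho_p\le T$. Kempe changes at pairs in $W'$
do not affect $\rho_p$.

The matrices $\rho_f$ and $\rho_g$ have the same row and column sums, and
$\|\rho_f-\rho_g\|_1\le2\lambda(n-1)$. Suppose that they differ, and take a
cycle $\eta$ from $\rho_f$ towards $\rho_g$, with rows $x_1,\dots,x_m$ and
columns $c_1,\dots,c_m$. It suffices to reach a proper state $p$ with $p/W=f/W$
and $\rho_p=\rho_f+\eta$ by at most $2m$ Kempe changes, since this lowers the
norm above by $2m$.

Number the cycle so that $x_1,\dots,x_{m-1}\in I$. Since $\eta(x_m,c_1)=-1$, we
have $\rho_f(x_m,c_1)>0$. Hence there is a vertex $y$ with $f(uyc_1)>0$, where
$y=x_m$ if $x_m\in I$, and $y\in W'$ if $x_m=*$. Fix $v\in W'\setminus\{y\}$.
We construct states $f_1=f,f_2,\dots,f_m$ with $f_i/W=f/W$ such that
\begin{itemize}
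\item[(i)] $f_i$ is nonnegative except possibly at $vyc_i$, and
$f_i(uyc_i)>0$;
\item[(ii)] $\rho_{f_i}=\rho_f+\sum_{j<i}(x_j-x_m)(c_j-c_{j+1})$.
\end{itemize}
In (ii), a product $xc$ denotes the matrix unit at $(x,c)$.

Suppose that $f_i$ is given with $i<m$, and write $x=x_i$, $c=c_i$,
$c'=c_{i+1}$. The vertices $u,v,x,y$ are distinct. By (ii), the row $x$ of
$\rho_{f_i}$ is still that of $\rho_f$. Therefore
\[
\rho_{f_i}(x,c)<\rho_g(x,c)\le T(x,c),
\qquad
\rho_{f_i}(x,c')>\rho_g(x,c')\ge0 .
\]
The first inequality gives $w\in W'$ with $f_i(wxc)>0$. If $w=v$, put $p=f_i$.
Otherwise, let $p$ be the state given by Lemma \ref{lem:shift}. In both cases
$\rho_p=\rho_{f_i}$, the state $p$ is nonnegative except possibly at $vyc$, and
$p(vxc)$, $p(uyc)$, $p(uxc')$ are positive. Put
\[
f_{i+1}=p+(u-v)(x-y)(c-c').
\]
This raises $uxc$, $uyc'$, $vyc$, $vxc'$ and lowers $uyc$, $uxc'$, $vxc$,
$vyc'$. Hence $f_{i+1}$ is a state satisfying (i) and (ii), and it differs from
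$p$ by a Kempe change at $\{u,v\}$.

For $i=m$, the sum in (ii) equals $\eta$. The matrix $\rho_f+\eta$ lies
entrywise between $\rho_f$ and $\rho_g$, so $f_m/W'\ge0$. By Lemma
\ref{lem:resolve}, two more Kempe changes at pairs in $W'$ give a proper state.
We have used at most $2(m-1)+2=2m$ changes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kempe}]
By Lemma \ref{lem:pair} (a), every improper state is one Kempe change away from
a proper one. Any two proper states have the same outline at $V$, whose entries
are the numbers $nr_c/2$. After $n-2$ applications of Proposition
\ref{prop:split}, they have the same outline at a pair, and so differ by one
Kempe change. The total is at most $2\lambda(n-1)(n-2)+3\le2\lambda n^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:kempe}, each of the Kempe changes in Theorem
\ref{thm:kempe} takes at most $7\lambda n$ moves.
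\end{proof}

\section{Recoloring at three vertices}\label{sect:three}

We now eliminate the improper states from a path in $\Gamma$. For proper states
$f,g$, write $f\approx g$ if they are joined by a sequence of proper states in
which consecutive terms have the same outline at some set of at most three
vertices. Such terms differ only at that set. A \textit{resolution} of a state
$f$ at $\{a,b\}$ is a proper state with the same outline at $\{a,b\}$ as $f$.
By Lemma \ref{lem:pair}, it exists whenever $f/\{a,b\}\ge0$.

\begin{Lemma}\label{lem:unique}
Any two resolutions of a state are equivalent under $\approx$.
\end{Lemma}

\begin{proof}
If the state $f$ is proper, every resolution is equivalent to $f$. Let
$f(vyc)=-1$. Every resolution is taken at a pair containing $v$ or $y$.
Resolutions at $\{v,z\}$ and $\{v,z'\}$ have the same outline at $\{v,z,z'\}$,
so they are equivalent, and the same holds for pairs containing $y$. It remains
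to compare one resolution of each kind.

Choose $x$ with $f(vxc)>0$. Apply Lemma \ref{lem:shift} with $(y,v,v)$ in place
of $(v,y,w)$. We obtain a state $g$ with $g/\{v,y\}=f/\{v,y\}$ and $g(yxc)>0$,
whose negative triple is again $vyc$. Since
$\sum_{z\notin\{v,y\}}f(yzc)=r_c+1\ge2$, part (c) of that lemma gives a vertex
$z$ with $f(yzc)>0$ and $g(yzc)>0$. Hence there are resolutions
\[
R_1\text{ of }f\text{ at }\{v,z\},\quad
R_2\text{ of }g\text{ at }\{v,z\},\quad
R_3\text{ of }g\text{ at }\{v,x\},\quad
R_4\text{ of }f\text{ at }\{y,x\}.
\]
Consecutive ones have the same outline at $\{v,y,z\}$, $\{v,x,z\}$ and
$\{v,x,y\}$, respectively. Thus $R_1\approx R_4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Join the two factorizations by a path in $\Gamma$, using Theorem
\ref{thm:main}. A move that adds $(x-x')(y-y')(c-c')$ to $f$ preserves
$f/\{x,x'\}$. This outline is nonnegative, because $f(x'yc)>0$ and $f$ can be
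negative only at $xyc$. So adjacent states on the path have a common
resolution. By Lemma \ref{lem:unique}, the two ends of the path are equivalent
under $\approx$.
\end{proof}

\section{A bound for complete hypergraphs}\label{sect:hyper}

In this last section, $\lambda K_n^k$ is the hypergraph with $\lambda$ copies
of each $k$-subset of $V$, where $2\le k\le n$, and the $r_c$ have sum
$\lambda\binom{n-1}{k-1}$. A \textit{coloring} $f$ assigns the color $c$ to
exactly $nr_c/k$ edges, for each $c$. We write $f(e,c)$ for the number of
copies of $e$ with color $c$, and identify colorings for which these numbers
agree. Let $\deg_f(x,c)$ be the number of edges of color $c$ containing $x$,
and put
\[
B(f)=\{x\in V:\deg_f(x,c)\ne r_c\text{ for some }c\}.
\]
A \textit{factorization} is a coloring with $B(f)=\emptyset$. The outline at
$U$ is given by $(f/U)(X,c)=\sum_{e\setminus U=X}f(e,c)$ for
$X\subset V\setminus U$. It determines the degrees outside $U$, and the sum of
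the degrees over $U$.

The following is a standard balancing argument; for graphs, see \cite{DL}.

\begin{Lemma}\label{lem:balance}
For every coloring $f$ and $U\subset V$, there is a coloring $g$ with $g/U=f/U$
and $|\deg_g(a,c)-\deg_g(b,c)|\le1$ for all $a,b\in U$ and $c\in C$. If
$B(f)\subset U$, then $g$ is a factorization.
\end{Lemma}

\begin{proof}
Among the colorings with outline $f/U$, choose $g$ minimizing
$\sum_{x,c}\deg_g(x,c)^2$. Fix $a,b\in U$, put
$\delta(d)=\deg_g(a,d)-\deg_g(b,d)$, and suppose that $\delta(c)\ge2$. For a
$(k-1)$-set $S\subset V\setminus\{a,b\}$, let
$D(S,d)=g(S\cup\{a\},d)-g(S\cup\{b\},d)$. Draw $|D(S,d)|$ arcs from $d$ to $S$
if $D(S,d)>0$, and from $S$ to $d$ otherwise. The outdegree minus the indegree
is $0$ at each $S$, and $\delta(d)$ at each $d$. Hence there is a simple
directed path $c=d_0,S_1,d_1,\dots,S_l,d_l$ with $\delta(d_l)<0$.

For each $i$, exchange the colors of a copy of $S_i\cup\{a\}$ colored $d_{i-1}$
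and a copy of $S_i\cup\{b\}$ colored $d_i$. The outline is preserved. The only
effect on the degrees is that one unit of color $c$ passes from $a$ to $b$, and
one unit of color $d_l$ passes from $b$ to $a$. This lowers the sum of squares,
a contradiction.

If $B(f)\subset U$, then the degrees in color $c$ have average $r_c$ over $U$,
and the last assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyper}]
We show by induction on $|W|$ that factorizations $f,g$ with $f/W=g/W$ are
joined as required. For $|W|=1$ they are equal, and the case $W=V$ is the
theorem. Let $|W|\ge2$, $u\in W$ and $T=f/W$. For a coloring $p$ with $p/W=T$,
let $\rho_p(X,c)$ be the number of edges $e\ni u$ of color $c$ with
$e\setminus W=X$. Then $\rho_p$ determines the outline of $p$ at
$W\setminus\{u\}$.

The matrices $\rho_f,\rho_g$ have the same row and column sums. If they are
equal, the induction hypothesis applies. Otherwise, take a cycle $\eta$ from
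$\rho_f$ towards $\rho_g$, with rows $X_1,\dots,X_m$ and columns
$c_1,\dots,c_m$. It suffices to join $f$ to a factorization $p$ with $p/W=T$
and $\rho_p=\rho_f+\eta$. We construct colorings $f_0=f,f_1,\dots,f_m$ with
\[
f_i/W=T,\qquad
\rho_{f_i}=\rho_f+\sum_{j\le i}X_j(c_j-c_{j+1}),\qquad
|B(f_i)\setminus\{u\}|\le2 .
\]
The first condition implies that $B(f_i)\subset W$.

The row $X_i$ of $\rho_{f_{i-1}}$ is still that of $\rho_f$. So $f_{i-1}$ has
an edge $e\not\ni u$ of color $c_i$ and an edge $e'\ni u$ of color $c_{i+1}$,
with $e\setminus W=e'\setminus W=X_i$. Put
\[
U_i=B(f_{i-1})\cup(e\mathbin{\triangle}e')\subset W .
\]
Then $u\in U_i$ and $|U_i|\le2k+2$. Exchange the colors of $e$ and $e'$, and
then apply Lemma \ref{lem:balance} to $U_i\setminus\{u\}$. Call the result
$f_i$. We have $f_i/U_i=f_{i-1}/U_i$ and $B(f_i)\subset U_i$, and $\rho_{f_i}$
is as stated.

If $i<m$, then $u$ has one edge too many of color $c_1$, one too few of color
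$c_{i+1}$, and the correct number of every other color. The opposite errors are
spread over $U_i\setminus\{u\}$, where the degrees are balanced, so they affect
at most two vertices. If $i=m$ there are no errors, and $f_m$ is a
factorization with $\rho_{f_m}=\rho_f+\eta$.

By Lemma \ref{lem:balance}, there are factorizations $g_i$ with
$g_i/B(f_i)=f_i/B(f_i)$, where we take $g_0=f$ and $g_m=f_m$. Both $B(f_{i-1})$
and $B(f_i)$ lie in $U_i$. Hence $g_{i-1}/U_i=g_i/U_i$, so that $g_{i-1}$ and
$g_i$ differ only at $U_i$.
\end{proof}

Theorem \ref{thm:three} lowers the bound from $6$ to $3$ when $k=2$. This
suggests the following.

\begin{Question}
Can $2k+2$ in Theorem \ref{thm:hyper} be replaced by a constant independent of
$k$?
\end{Question}

\appendix
\section{The stationary distribution}\label{sect:app}

\begin{proof}[Proof of Corollary \ref{cor:chain}]
Let $\Omega^+$ and $\Omega^-$ be the sets of proper and improper states. Call
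the support of one of the sums in \eqref{eq:lines} a \textit{line}. Every
triple lies on three lines, and two distinct triples share at most one. Since
all line sums are $1$, no entry of a state exceeds $1$.

A proper state has one move for each of its $N=\binom n2(n-2)$ zero entries. An
improper state has two positive entries on each line through its negative
triple, and hence $8$ moves. In both cases $x'\ne y'$ is automatic, since
otherwise $yx'c$ and $xx'c$ would be two positive triples on a line with no
negative entry.

Reversal pairs up the moves, so the chain on all states is the simple random
walk on a multigraph with degrees $N$ and $8$. This multigraph is connected by
Theorem \ref{thm:main}, and the stationary distribution is proportional to the
degree. Therefore the chain recorded on $\Omega^+$ is irreducible with uniform
stationary distribution. By Kac's formula, the mean return time to $\Omega^+$
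is $1+8|\Omega^-|/(N|\Omega^+|)$.

For $f\in\Omega^-$ there are four quadruples $(u,v,y,c)$ with $f(uyc)=-1$ and
$f(vyc)=1$. For each of them, fix a proper state $g=f+(u-v)\eta$ as in the
proof of Lemma \ref{lem:pair} (a). If $\eta(z,d)=-1$, then $g(vzd)=1$. If
$\eta(z,d)=1$ and $(z,d)\ne(y,c)$, then $g(uzd)=1$. So $\eta$ can be traced in
$g$, starting from the row $y$ and stopping at the column $c$. Thus
$(g,u,v,y,c)$ determines $f$, and
\[
4|\Omega^-|\le n(n-1)^2(n-2)|\Omega^+|=2(n-1)N|\Omega^+| .
\]
The mean return time is therefore at most $4n-3$.
\end{proof}

\end{document}
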